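\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Le}{\mathrm{Le}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Chaotic flames]{Universality and chaos at every Lewis number above one in a combustion model with ignition temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Thermo-diffusive system; pulsating flames; multiple Hopf bifurcation; realization of vector fields; chaos; combustion}
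\subjclass[2020]{Primary: 35K57; Secondary: 35B32, 37L10, 80A25}

\begin{abstract}
We consider the one-dimensional, one-step thermo-diffusive system in a homogeneous medium, with a smooth nondecreasing reaction rate of ignition type. We prove that this model is dynamically universal at every Lewis number $\Le>1$. Given any vector field on any closed manifold, the rate can be chosen so that there is an exponentially attracting family of pulsating flames whose slow modulation follows that vector field, up to an arbitrarily small error. In particular, there are rates with a chaotic attractor of flames: its topological entropy is positive, the mean speeds of its flames cover an interval, and a generic flame in it has no mean speed. The proof builds Hopf points of arbitrary multiplicity from staircase kinetics, and then prescribes the normal form by a monotone change of the rate near the burnt temperature.
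\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the long-time behavior of planar flames sustained by a single first-order reaction, at Lewis number $\Le>1$. With $d=1/\Le\in(0,1)$, the temperature $\Theta$ and the concentration $\Phi$ of the reactant satisfy
\begin{equation}\label{system}
\left\{\begin{aligned}
\partial_t\Theta&=\partial_x^2\Theta+\Phi f(\Theta),\\
\partial_t\Phi&=d\,\partial_x^2\Phi-\Phi f(\Theta),
\end{aligned}\right.\qquad x\in\R .
\end{equation}
A flame joins the burnt state to the fresh one:
\begin{equation}\label{limits}
(\Theta,\Phi)(t,-\infty)=(1,0),\qquad(\Theta,\Phi)(t,+\infty)=(0,1).
\end{equation}
We call the rate $f$ \emph{admissible} if it is $C^\infty$ and nondecreasing, vanishes exactly on $(-\infty,\Theta_i]$ for some ignition temperature $\Theta_i\in(0,1)$, and is constant in a neighborhood of $[1,\infty)$.

When $\Le=1$ and $\Theta+\Phi=1$, the system reduces to a scalar equation, whose flames converge to a traveling wave \cite{K62}. Traveling waves exist for other Lewis numbers as well \cite{BNS85}, but for $\Le>1$ they may give way to pulsations \cite{MS78,BGKS15}. For the stepwise kinetics $f=A\mathbf 1_{[\Theta_i,\infty)}$ of \cite{BGKS15} and $\Le$ large, Brauner, Lorenzi and Zhang \cite{BLZ} proved that this happens through a Hopf bifurcation.

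What lies beyond the first bifurcation is known from computations. They show chaotic propagation in gasless combustion \cite{BM90,BS93}, in free interface models \cite{FRS94}, and in two-step models at finite Lewis number \cite{GKP09}. Rigorous results on the global dynamics are upper bounds, such as bounds on the temperature \cite{CX96,LRR} and on the dimension of attractors in a free interface model with heat loss \cite{FR03}. Chaotic fronts have been constructed for other reaction-diffusion systems: by Vakulenko and Volpert \cite{VV04} for weak couplings of decoupled equations, and by Chirilus-Bruckner, van Heijster and Rademacher \cite{CHR} for FitzHugh--Nagumo-type systems with at least four components. There the degrees of freedom are supplied by the components of the system. We know of no earlier proof that \eqref{system} has a chaotic flame, for any rate and any Lewis number.

Our aim is to show that, for every $\Le>1$, the structure of \eqref{system} puts no limit on the complexity of a flame. Let $X$ be a vector field and $V$ a function on a closed manifold $M$. The main result, Theorem \ref{main}, provides an admissible rate and an exponentially attracting family of flames, parameterized by $p\in M$, a phase $\varphi$ and a position $s$, on which \eqref{system} reads
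\[
\dot p=\varepsilon\,(X(p)+E_1),\qquad\dot\varphi=\omega+\varepsilon E_2,\qquad\dot s=c_0+c_1(V(p)+E_3).
\]
The errors $E_i(p,\varphi)$ are as small as we wish, together with any given number of derivatives. Thus every flow occurs, approximately, as the modulation of a pulsating flame. Taking an Anosov flow, we obtain in Theorem \ref{chaos} a chaotic attractor, and flames in a homogeneous medium that have no mean speed.

The rates are constructed for the purpose, and the oscillations have small amplitude. We do not prove that chaos occurs for the Arrhenius law, nor do we treat $\Le=\infty$. The rates can, however, be taken arbitrarily close in $L^1(0,1)$ to any spectrally stable stepwise rate of \cite{BLZ} (Remark \ref{close}).

We follow the strategy of realization of jets on a center manifold, due to Pol\'a\v cik \cite{P91}; see also \cite{DP99,V18,NPQT}. The idea of looking for chaos where several oscillatory modes are critical goes back to Ruelle and Takens \cite{RT71}. The difficulty here is that the only datum at our disposal is one monotone function of one variable.

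The plan is the following. In Section \ref{s2} we study the linearization at a traveling wave and compute the dispersion relation of a jump of the rate between two arbitrary levels. In Section \ref{s3} we show that a jump located far behind the ignition point has a pulsating instability of its own. A staircase of such jumps yields waves with any number of imaginary eigenvalues and no unstable ones. Section \ref{s4} deals with the nonlinear terms. A change of the rate very close to $\Theta=1$ acts on the resonant terms through complex moments of its derivative. The exponents of these moments are distinct and nonreal, so they can all be controlled without losing monotonicity. The main results are proved in Section \ref{s5}. An appendix contains the count of the zeros of a limit dispersion relation.

\section{The linearized operator}\label{s2}

We write $U=(\Theta,\Phi)$, $\mathsf D=\operatorname{diag}(1,d)$, $b=(1,-1)$ and $A(m)=m+dm^2$. The number $d\in(0,1)$ is fixed throughout.

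\subsection{Traveling waves with a prescribed rate}
It is convenient to prescribe the rate as a function of position. A \emph{rate profile} is a nonincreasing function $a$ on $\R$ which vanishes near $+\infty$ and equals $A(m)$, for some $m>0$, on a left half-line. We call this half-line the \emph{tail}.

Let $\Phi^0$ be a solution of $d\Phi''+\Phi'=a\Phi$ which is a positive multiple of $e^{m\xi}$ in the tail. Since $d(e^{\xi/d}\Phi')'=e^{\xi/d}a\Phi$, it is positive and increasing. Near $+\infty$ it has the form $C_1-C_2e^{-\xi/d}$, and we normalize it by $C_1=1$. Define $\Theta^0$ by
\begin{equation}\label{theta}
\Theta^0(-\infty)=1,\qquad(\Theta^0)'(\xi)=-\int_{-\infty}^\xi e^{\eta-\xi}a(\eta)\Phi^0(\eta)\,d\eta .
\end{equation}
As $\int a\Phi^0=1$, this function decreases from $1$ to $0$ with negative derivative. Hence $U^0(x-t)$, where $U^0=(\Theta^0,\Phi^0)$, solves \eqref{system}--\eqref{limits} for the rate $f_0=a\circ(\Theta^0)^{-1}$, extended by constants outside $(0,1)$. If $a$ is smooth, then $f_0$ is admissible.

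\subsection{The linearized problem}
We use exponential weights, as in \cite{S76,BLZ}. Let $\W^n$ be the space of pairs $u=(u_1,u_2)$ with $e^{\xi/2}u\in H^n(\R)$, and put $\langle u,\psi\rangle=\int u\cdot\psi$. The linearization at $U^0$ is
\[
\LL u=\LL_0u+b\,\sigma_au_1,\qquad\LL_0u=\mathsf Du''+u'+b\,au_2,\qquad\sigma_a=\frac{\Phi^0}{(\Theta^0)'}\,a' .
\]
Here $\sigma_a$ is a nonnegative measure with compact support, and $\LL:\W^1\to\W^{-1}$ is bounded. An adjoint eigenfunction is a solution, with $e^{-\xi/2}\psi\in H^1$, of
\begin{equation}\label{adjoint}
\lambda\psi_1=\psi_1''-\psi_1'+\sigma_a\,b\cdot\psi,\qquad\lambda\psi_2=d\psi_2''-\psi_2'+a\,b\cdot\psi .
\end{equation}
Let $\Pi=\{\Re\lambda>-1/8\}$.

\begin{lemma}\label{basic}
{\rm(i)} For any bounded $a\ge0$ and $\lambda\in\Pi$, the operator $\lambda-\LL_0:\W^1\to\W^{-1}$ is invertible. The kernel $\mathbf G(\cdot,\eta)=(\lambda-\LL_0)^{-1}(b\delta_\eta)$ satisfies
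\[
e^{(\xi-\eta)/2}|\mathbf G(\xi,\eta)|\le Ce^{-|\xi-\eta|/8}.
\]
The norm of the inverse and $C$ are bounded in terms of $\sup a$.

{\rm(ii)} For a rate profile, the spectrum of $\LL$ in $\Pi$ consists of isolated eigenvalues of finite multiplicity. They are bounded in terms of $\sup a$ and the mass of $\sigma_a$.

{\rm(iii)} Among rate profiles that agree outside a fixed compact set, $L^1$ convergence of $a$ implies norm convergence of $\LL:\W^1\to\W^{-1}$.
\end{lemma}

\begin{proof}
Conjugate $\LL_0$ by $e^{\vartheta\xi}$, with $3/8\le\vartheta\le5/8$. The result is triangular, and the quadratic form of each diagonal entry has real part at most $-d\|w'\|_2^2-\frac{15}{64}\|w\|_2^2$. The Lax--Milgram lemma gives the inverse and the bound $e^{\vartheta(\xi-\eta)}|\mathbf G|\le C$. This is (i).

The term containing $\sigma_a$ is compact. If $u$ is an eigenfunction and $w=e^{\xi/2}u$ has $\|w\|_2=1$, then $\|w\|_\infty^2\le2\|w'\|_2$, so that
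\[
\Re\lambda+d\|w'\|_2^2\le C(1+\|w'\|_2),\qquad|\lambda|\le C(1+\|w'\|_2^2).
\]
With the analytic Fredholm theorem this gives (ii).

In (iii), $\Phi^0$ and $(\Theta^0)'$ converge locally uniformly, so $\sigma_a$ converges weakly as a measure. By the Arzel\`a--Ascoli theorem, the convergence is uniform on bounded subsets of $H^1$.
\end{proof}

For $\lambda\in\Pi$ set
\[
H=\sqrt{1+4\lambda},\quad k=\frac{H-1}2,\quad\kappa=k+1,\quad r^\pm(m)=\frac{-1\pm\sqrt{1+4d(A(m)+\lambda)}}{2d}.
\]
Then $\Re k$ and $\Re r^+$ are at least $-1/4$, while $\Re\kappa$ and $-\Re r^-$ are at least $3/4$. Moreover $\Re r^+(m)$ increases with $m$, and $\Re r^+(m)\ge m$ when $\Re\lambda\ge0$. Assume that
\begin{equation}\label{dom}
\Re r^+(m)>\Re k .
\end{equation}
On an interval where $a=A(m)$, the solutions of $\LL u=\lambda u$ are spanned by the \emph{thermal modes} $(e^{k\xi},0)$, $(e^{-\kappa\xi},0)$ and the \emph{fuel modes}
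\[
\Big(-\frac{A(m)}{(r-k)(r+\kappa)},\,1\Big)e^{r\xi},\qquad r=r^\pm(m).
\]
System \eqref{adjoint} has two thermal modes, with $\psi_1=e^{\kappa\xi}$ and $\psi_1=e^{-k\xi}$, and two fuel modes $(0,e^{-r\xi})$. By \eqref{dom} and the identity $-r^-=r^++1/d$, each problem has one mode that grows strictly faster than the other three as $\xi$ increases. It is the fuel mode with exponent $r^+$, respectively $-r^-$, and we call it the \emph{leading mode}.

In the tail, an eigenfunction is a combination of the leading mode and $(e^{k\xi},0)$. An adjoint eigenfunction is a combination of the leading mode and the thermal mode with $\psi_1=e^{\kappa\xi}$, for which
\begin{equation}\label{bpsi}
b\cdot\psi=\frac{(1-d)\kappa^2}{A(m)+(1-d)\kappa^2}\,e^{\kappa\xi}\ne0 .
\end{equation}
In both cases we speak of a \emph{thermal tail} if the coefficient of the thermal mode is nonzero.

\subsection{The dispersion relation of a step}
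Let $0\le m_-<m_+$. The \emph{step} $(m_-,m_+)$ is the model operator obtained by taking $a=A(m_+)$ for $\xi<0$, $a=A(m_-)$ for $\xi>0$, and replacing $\sigma_a$ with $\sigma\delta_0$, where
\begin{equation}\label{sigma}
\sigma=(1+m_+)\Big(1-\frac{A(m_-)}{A(m_+)}\Big).
\end{equation}
Write $r_+=r^+(m_+)$ and $r_-=r^-(m_-)$. The second component of $\mathbf G(\cdot,0)$ is $-\Gamma$, where $\Gamma=e^{r_\pm\xi}/(d(r_+-r_-))$ for $\mp\xi>0$. The first component $G$ solves $(\lambda-\partial^2-\partial)G=(\lambda-d\partial^2-\partial)\Gamma$. The fundamental solution of $\lambda-\partial^2-\partial$ is $e^{k\xi}/H$ for $\xi<0$ and $e^{-\kappa\xi}/H$ for $\xi>0$. Therefore
\[
G=d\,\Gamma+(1-d)\,\widetilde\Gamma*\Gamma,\qquad\widetilde\Gamma=H^{-1}\big(k^2e^{k\xi}\mathbf 1_{\xi<0}+\kappa^2e^{-\kappa\xi}\mathbf 1_{\xi>0}\big).
\]
The eigenvalues of the step are the zeros of $D=1-\sigma G(0)$, that is, of
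\begin{equation}\label{disp}
D(\lambda;m_-,m_+)=1-\frac{\sigma}{r_+-r_-}\bigg[1+\frac{1-d}{dH}\Big(\frac{\kappa^2}{r_++\kappa}+\frac{k^2}{k-r_-}\Big)\bigg].
\end{equation}
For $m_-=0$ this is, up to a nonvanishing factor, the dispersion relation of \cite{BLZ} with $\Theta_i=m_+/(1+m_+)$.

If \eqref{dom} holds at $m_+$, the coefficient of $(e^{k\xi},0)$ in $\mathbf G(\xi,0)$ for $\xi<0$ is
\begin{equation}\label{emit}
\frac{(1-d)k^2}{H}\int_\R e^{-k\xi}\Gamma\,d\xi=\frac{(1-d)k^2}{dH(r_+-k)(k-r_-)}.
\end{equation}
It is nonzero for $\lambda\ne0$.

We also need to know how the leading modes cross a step. Put
\[
T_\pm=r_+-r_--\frac{\sigma A(m_\pm)}{d(r_\pm-k)(r_\pm+\kappa)} .
\]

\begin{lemma}\label{cross}
Assume \eqref{dom} at $m_-$, and $T_+T_-\neq0$. A solution of the direct or the adjoint equation which equals the leading mode for $\xi<0$ has a nonzero component along the leading mode for $\xi>0$.
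\end{lemma}

\begin{proof}
In the direct problem, $u_2'$ jumps by $\sigma u_1(0)/d$. The component in question is proportional to $u_2'(0^+)-r_-u_2(0)=T_+$.

In the adjoint problem, $\psi(0)=(0,1)$ and $\psi'(0^+)=(\sigma,r_++1/d)$. Let $u$ be the fuel mode with exponent $r_-$. The quantity $\psi\cdot\mathsf Du'-\psi'\cdot\mathsf Du+\psi\cdot u$ is constant for $\xi>0$, so only the leading component of $\psi$ contributes to it. Its value at $0^+$ is $-dT_-$.
\end{proof}

\section{Multiple Hopf points}\label{s3}

\subsection{Analysis of the dispersion relation}
We shall use three kinds of steps: an ignition step, small steps, and high steps. Only the last are critical.

\begin{lemma}\label{steps}
{\rm(i)} If $m_1>0$ is small, the only zero of $D(\cdot;0,m_1)$ in $\Re\lambda\ge0$ is a simple zero at $0$.

{\rm(ii)} Let $0<m_*<m^*$, and fix finitely many $\lambda\in\ii\R$ at which \eqref{dom} holds for $m_*$. If $m_*\le m_-<m_+\le m^*$ and $m_+-m_-$ is small enough, then $T_\pm\ne0$ at these points and $D$ has no zero in $\Re\lambda\ge0$.

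{\rm(iii)} There are a closed disc $\Delta$ in the upper half-plane, centered at some $\Lambda_c\in\ii\R$, and continuous functions $0<\mathsf m_-<\mathsf m_+$ on $\Delta$, such that the steps $m_\pm=\mu\,\mathsf m_\pm(Z)$, $Z\in\Delta$, have the following properties for large $\mu$.
\begin{itemize}
\item $D$ has a simple zero $\lambda_\mu(Z)$, continuous in $Z$, and $\mu^{-2}\lambda_\mu(Z)\to Z$ uniformly as $\mu\to\infty$. Apart from this zero and its conjugate, $D$ does not vanish in $\{\Re\lambda\ge0\}\cup\mu^2\Delta$.
\item Inequality \eqref{dom} holds for $m_+$ at $\lambda=\mu^2\Lambda_c$.
\item $T_\pm\ne0$ at any point of $\ii\R$ fixed in advance of $\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\Re\lambda\ge0$ we have $|k|\le|\kappa|\le|H|$, $\Re\kappa\ge|\kappa|/\sqrt2$, and
\begin{equation}\label{denom}
\Re(r_++\kappa)\ge m_++\Re\kappa,\qquad\Re(k-r_-)\ge m_-+\Re\kappa .
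\end{equation}
Thus the square bracket in \eqref{disp} is bounded by a constant depending only on $d$. Consequently, the zeros in this half-plane satisfy $|\lambda|\le C(1+\sigma^2)$.

(i) Substitution gives $D(0;0,m_1)=0$. As $m_1\to0$, $D$ tends to $1-1/H$ locally uniformly in $\Pi$, and Hurwitz's theorem applies.

(ii) Here $\sigma\to0$ as $m_+-m_-\to0$, while $|r_+-r_-|\ge1/d$ and the denominators in $T_\pm$ stay away from zero.

(iii) Put $B=m_+/m_-$, $S=B-1/B$ and $\lambda=m_-^2z^2$. As $m_-\to\infty$, with $B$ in a compact subset of $(1,\infty)$, we have $\sigma/m_-\to S$, and $(r_+-r_-)D/\sigma$ tends to
\begin{equation}\label{F}
F(z;B)=\frac{R_B+R_1}{S}-1-\frac{1-d}{2d}\Big(\frac z{R_B+z}+\frac z{R_1+z}\Big),
\end{equation}
where $R_B=\sqrt{B^2+z^2/d}$ and $R_1=\sqrt{1+z^2/d}$. The convergence is locally uniform in $\Re z>0$. It is also uniform on bounded parts of the closed sector $|\arg z|\le\pi/4$, because by \eqref{denom} the bracket in \eqref{disp} is $1+O(|z|+1/m_-)$ there.

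For $B$ close to $1$, $F$ has no zero in the closed sector, since $\Re(R_B+R_1)\ge2$ and the last terms are bounded. On the other hand, $F(0;B)=1/(B-1)>0$, while $F(1;B)$ has a negative limit as $B\to\infty$. So $F$ has a positive zero for large $B$. Let $B_c\in(1,\infty)$ be the infimum of those $B$ for which there is a zero in the open sector. Zeros in the sector are bounded locally uniformly in $B$. Hence $F(\cdot;B_c)$ has a pair of zeros with arguments $\pm\pi/4$.

By Lemma \ref{count}, $F$ never has more than two zeros in $\Re z>0$. These two zeros are therefore simple, and they continue to analytic branches $z(B)$, $\overline{z(B)}$, which are the only zeros for $B$ near $B_c$. By the definition of $B_c$, the analytic function $\arg z(B)-\pi/4$ changes sign at $B_c$, so it is strictly monotone nearby. It follows that $(\mathsf m,B)\mapsto\mathsf m^2z(B)^2$ is a homeomorphism from a neighborhood of $(1,B_c)$ onto a neighborhood of $\Lambda_c=z(B_c)^2$. We invert it on a small disc $\Delta$ and put $\mathsf m_-=\mathsf m$, $\mathsf m_+=B\mathsf m$. Hurwitz's theorem gives the first property.

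The second follows from $\Re R_B\ge\Re z/\sqrt d>\Re z$. For the third, if $\lambda$ is fixed, then $T_\pm/m_-\to B+1-S=1+1/B$.
\end{proof}

\subsection{Staircase kinetics}
We now put many steps far apart from one another.

\begin{proposition}\label{hopf}
For every $N\ge1$ there are a smooth rate profile with tail value $A(m)$, a number $\omega>0$, and distinct positive integers $q_1,\dots,q_N$ with greatest common divisor $1$, with the following properties. Put $\omega_0=0$ and $\omega_{\pm j}=\pm q_j\omega$, let $k_j,\kappa_j$ be the values of $k,\kappa$ at $\ii\omega_j$, and let $\nu=\max_j\Re\kappa_j$.
\begin{enumerate}
\item[(a)] The spectrum of $\LL$ in $\Re\lambda\ge0$ consists of the algebraically simple eigenvalues $\ii\omega_j$, $|j|\le N$.
\item[(b)] $m\ge6\nu$, and the $2N$ numbers $k_j-m$, $j\ne0$, are linearly independent over $\mathbb Q$.
\item[(c)] The eigenfunctions $e_j$, $j\ne0$, and all the adjoint eigenfunctions $\psi_j$ have thermal tails.
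\end{enumerate}
\end{proposition}

\begin{proof}
The proof has four steps.

\emph{Step 1: the levels.} Fix $m_1$ as in Lemma \ref{steps}(i). Choose successively $1\ll\mu_1\ll\dots\ll\mu_N$, and put $\lambda_0^c=0$, $\lambda_j^c=\mu_j^2\Lambda_c$. For $Z=(Z_1,\dots,Z_N)\in\Delta^N$, the $j$th high step has levels $\mu_j\mathsf m_\pm(Z_j)$. We take $\mu_j$ so large that these levels exceed all previous ones, that $\lambda_j^c$ and $\lambda_{\mu_j}(Z_j)$ exceed all their predecessors in modulus, and that $T_\pm\neq0$ for this step at $\lambda_0^c,\dots,\lambda_{j-1}^c$.

Next fix $m$ larger than all these levels and than $6\max_j\Re\kappa(\lambda_j^c)$. Divide each remaining gap between $m_1$ and $m$ into a large number, independent of $Z$, of equal small steps. We obtain levels
\[
0=m_0<m_1<\dots<m_J=m
\]
depending continuously on $Z$. Let $D_n=D(\cdot;m_{n-1},m_n)$, let $n_j$ be the index of the $j$th high step, and let $n_0=1$. By Lemma \ref{steps}, the small steps have no eigenvalues in $\Re\lambda\ge0$, and at $\lambda=\lambda_j^c$ we have
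\begin{equation}\label{conds}
\begin{gathered}
D_n\ne0\ \text{ for }n\ne n_j,\qquad\eqref{dom}\text{ holds at }m_n\text{ for }n\ge n_j,\\
T_\pm\ne0\ \text{ for the steps }n>n_j .
\end{gathered}
\end{equation}

By compactness, there is $\epsilon>0$ such that \eqref{conds} holds for all $Z$ in the closed disc $\mathbb D_j$ of radius $3\epsilon$ about $\lambda_j^c$. We may assume that these discs are disjoint and lie in $\Pi$, that $\mathbb D_j\subset\mu_j^2\Delta$ for $j\ge1$, and that $0$ is the only zero of $D_1$ in $\mathbb D_0$. Let
\[
O=\{Z\in\Delta^N:\ |\lambda_{\mu_j}(Z_j)-\lambda_j^c|<2\epsilon,\ 1\le j\le N\}.
\]
Each map $\mu_j^{-2}\lambda_{\mu_j}$ is uniformly close to the identity. So, for small $\epsilon$, $\overline O$ lies in the interior of $\Delta^N$, and $Z\mapsto(\lambda_{\mu_j}(Z_j))_j$ has Brouwer degree one on $O$ at $(\lambda_j^c)_j$.

\emph{Step 2: the spectrum of the staircase.} Let $a$ be the piecewise constant rate profile whose $n$th step is at $\xi_n=-n\ell$. We let $\ell\to\infty$. To obtain conclusions uniform on $\overline O$, it suffices to argue along sequences on which $Z$ converges.

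The function $\mathsf p=(\Phi^0)'/\Phi^0$ takes values in $(0,m]$ and solves $d\mathsf p'=a-A(\mathsf p)$. Hence $\mathsf p(\xi_n+\xi)\to m_n$ locally uniformly for $\xi\le0$. By \eqref{theta} and dominated convergence,
\[
-(\Theta^0)'(\xi_n)/\Phi^0(\xi_n)\to A(m_n)/(1+m_n).
\]
Thus the mass $\sigma_n$ of $\sigma_a$ at $\xi_n$ tends to the value \eqref{sigma}.

The equation $(\lambda-\LL)u=w$ is equivalent to
\begin{equation}\label{BS}
u=(\lambda-\LL_0)^{-1}w+\sum_n\sigma_nu_1(\xi_n)\mathbf G(\cdot,\xi_n).
\end{equation}
This reduces to a linear system for the numbers $e^{\xi_n/2}u_1(\xi_n)$, with matrix
\[
\mathsf M_{nn'}(\lambda)=\delta_{nn'}-e^{(\xi_n-\xi_{n'})/2}\,\mathbf G_1(\xi_n,\xi_{n'})\,\sigma_{n'} .
\]
The eigenvalues of $\LL$ in $\Pi$ are the zeros of $\det\mathsf M$. At a simple zero the resolvent has a simple pole with residue of rank one, so the eigenvalue is algebraically simple.

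By the resolvent identity and dominated convergence, $\mathbf G(\xi_n+\cdot,\xi_n)$ converges in $\W^1$ to the kernel of the $n$th step. Together with Lemma \ref{basic}(i), this shows that $\mathsf M\to\operatorname{diag}(D_1,\dots,D_J)$ locally uniformly in $\Pi$. We apply Hurwitz's theorem and Lemma \ref{basic}(ii). For large $\ell$, $\LL$ has exactly one eigenvalue $\lambda_j(Z)$ in each $\mathbb D_j$, and it is simple. Apart from these and their conjugates, there is no spectrum in $\Re\lambda\ge0$. Moreover,
\begin{equation}\label{near}
|\lambda_j(Z)-\lambda_{\mu_j}(Z_j)|<\epsilon,\qquad Z\in\overline O,\quad1\le j\le N.
\end{equation}

\emph{Step 3: the tails.} The limit of $\mathsf M(\lambda_j)$ has exactly one zero diagonal entry. Its right and left null vectors, suitably normalized, therefore converge to the $n_j$th basis vector. By \eqref{BS}, the eigenfunction, normalized and translated by $\xi_{n_j}$, converges in $\W^1$ to the kernel of that step. For $j\ge1$, \eqref{emit} shows that the limit of its value at $\xi_{n_j}$ is not proportional to the value of the leading mode of level $m_{n_j}$.

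For the adjoint eigenfunction, $(e^{-\xi_n/2}\sigma_n\,b\cdot\psi(\xi_n))_n$ is a left null vector of $\mathsf M$. The transpose of \eqref{BS} shows that, after normalization, $\psi(\xi_{n_j})$ is bounded and $\psi_1(\xi_{n_j})\to1/H$. Again the limit direction is not that of the leading mode, which is $(0,1)$. This holds for $j=0$ too.

Suppose that, along a sequence $\ell\to\infty$, one of these functions is a multiple of the leading mode in the tail. We follow it from left to right. If $J>n_j$, then by Lemma \ref{cross} and \eqref{conds} its normalized Cauchy data at $\xi_J^+$ have a leading component bounded away from zero. After an interval of length $\ell$ this component dominates, so the direction of the Cauchy data at $\xi_{J-1}^-$ converges to that of the leading mode. By induction the same is true at $\xi_{n_j}^-$. This contradicts the two preceding paragraphs. Hence the tails are thermal for large $\ell$ and all $Z\in\overline O$.

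\emph{Step 4: smoothing and choice of frequencies.} Fix such an $\ell$ and mollify $a$ on a small scale. By Lemma \ref{basic}(ii)--(iii), the conclusions of Steps 2 and 3 persist uniformly on $\overline O$, and $\lambda_j(Z)$ is continuous. Here we use that simple eigenvalues and their eigenfunctions depend continuously on the operator, and that the coefficients in the tail are determined by the value at one point. Since $\LL(U^0)'=0$, we have $\lambda_0=0$. By \eqref{near} and homotopy invariance of the degree, $(\lambda_1,\dots,\lambda_N)$ takes every value with $|\lambda_j-\lambda_j^c|<\epsilon$ for all $j$.

Choose integers $q_j$ with greatest common divisor $1$, and an interval of values of $\omega$, for which $\ii q_j\omega$ is very close to $\lambda_j^c$. Then the $q_j$ are distinct and $m\ge6\nu$. The functions $1$ and $\omega\mapsto\sqrt{1\pm4\ii q_j\omega}$ are linearly independent, because their branch points are distinct. So each nontrivial rational relation among the $k_j-m$ holds for at most countably many $\omega$. We choose $\omega$ outside the union of these sets, and then $Z$ with $\lambda_j(Z)=\ii q_j\omega$.
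\end{proof}

\section{The nonlinear problem}\label{s4}

Fix the profile of Proposition \ref{hopf}, with its rate $f_0$. We take $e_0=(U^0)'$, $e_{-j}=\overline{e_j}$ and $\langle e_j,\psi_j\rangle=1$. After a translation and a normalization, property (c) and \eqref{bpsi} give, in the tail,
\begin{equation}\label{tail}
\begin{gathered}
\Theta^0=1-e^{m\xi},\qquad\Phi^0=C_\Phi e^{m\xi},\qquad e_j=(e^{k_j\xi},0)+O(e^{m\xi})\quad(j\ne0),\\
b\cdot\psi_j=\beta_je^{\kappa_j\xi}+O(e^{m\xi}),\qquad\beta_j\neq0\quad(|j|\le N),
\end{gathered}
\end{equation}
where $C_\Phi=(1+m)/(1+dm)$.

\subsection{Truncation and elimination of the eigenvalue $0$}
Let $\mathcal G$ be the space of smooth real functions $g$ that vanish near $+\infty$ and whose derivative has compact support in $(0,\infty)$. We consider the rates
\begin{equation}\label{rate}
f(\theta)=f_0(\theta)+g\big(e^{mL}(1-\theta)\big),\qquad g\in\mathcal G,
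\end{equation}
with $L$ large. The function $g$ will range in a finite-dimensional space, and we fix $R$ such that $g'$ is always supported in $(2e^{-mR},e^{mR}/2)$. Then $f$ is constant above $\theta^*=1-2e^{-m(L+R)}$. It is admissible if $g'\le0$.

Elements of $\W^1$ may be unbounded at $-\infty$. We therefore replace $f(\Theta^0+u_1)$ with $f(\Theta^0+\chi u_1)$, where $\chi$ is the characteristic function of $[\xi^-,\xi^+]$. Here $\xi^-=-L-R$, and $\xi^+$ is a fixed point with $\Theta^0(\xi^+)<\Theta_i$. This truncation is removed in Subsection \ref{remove}.

Writing $U=U^0(\xi)+u(t,\xi)$, with $\xi=x-\mathsf x(t)$ and $\dot{\mathsf x}=1+\gamma$, we get
\begin{gather*}
\partial_tu=\LL u+b\,\NN_f(u)+\gamma\,(e_0+u'),\\
\NN_f(u)=(\Phi^0+u_2)\big(f(\Theta^0+\chi u_1)-a\big)-\sigma_au_1 .
\end{gather*}
We determine the position $\mathsf x$ by the condition $\langle u,\psi_0\rangle=0$. With $Q=I-\langle\cdot,\psi_0\rangle e_0$, this gives
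\begin{equation}\label{evol}
\partial_tu=\LL u+\mathcal F_f(u),\qquad\mathcal F_f=Q(b\,\NN_f+\gamma_fu'),\qquad\gamma_f(u)=-\frac{\langle b\,\NN_f(u),\psi_0\rangle}{1+\langle u',\psi_0\rangle}.
\end{equation}
The operator $\LL$ is sectorial in $Q\W^0$, with domain $Q\W^2$. The map $\mathcal F_f$ is smooth from a ball of the real space $Q\W^1$ to $Q\W^0$, and the radius of this ball is independent of $f$ and $L$.

\subsection{Prescribing the normal form}
For $y\in\C^N$ put $y_{-j}=\overline{y_j}$ and $\Omega=\operatorname{diag}(\omega_1,\dots,\omega_N)$. Multi-indices $\alpha$ are indexed by $\pm1,\dots,\pm N$. Fix $K\ge2$ and let
\[
\mathcal R=\Big\{(j,\alpha):\ 1\le|j|\le N,\ |\alpha|\le K,\ \sum\nolimits_n\alpha_n\omega_n=\omega_j\Big\}.
\]
Let $\mathcal R_+$ be the part of $\mathcal R$ where $j>0$. Let $\mathcal P_K$ be the space of vector fields on $\C^N$ that are polynomials of degree at most $K$ in $(y,\overline y)$ and commute with the rotations $e^{\ii\Omega t}$. Their coefficients are indexed by $\mathcal R_+$.

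\begin{proposition}\label{jets}
For large $L$ there are admissible rates $f_P$ of the form \eqref{rate} and polynomials $\hat u_P:\C^N\to Q\W^2$ with real values, depending smoothly on $P$ near $0$ in $\mathcal P_K$, such that
\begin{equation}\label{inv}
D\hat u_P(y)\,[\ii\Omega y+P(y)]=\LL\hat u_P(y)+\mathcal F_{f_P}(\hat u_P(y))+O(|y|^{K+1}).
\end{equation}
For $P=0$, write $f_*$ for the rate and $u_*=\hat u_0(0)$ for the equilibrium. Then $u_*\to0$ in $\W^1$ and $\gamma_{f_*}(u_*)\to0$ as $L\to\infty$, and:
\begin{enumerate}
\item[(a)] the spectrum of $\LL+D\mathcal F_{f_*}(u_*)$ in $Q\W^0$ consists of the simple eigenvalues $\ii\omega_j$, $j\ne0$, and a set on which $\Re\lambda$ has a negative upper bound;
\item[(b)] the coefficients of $|y_1|^2,\dots,|y_N|^2$ in $\gamma_{f_*}(\hat u_0(y))$ are nonzero and have the same sign;
\item[(c)] $(\Theta,\Phi)=U^0+u_*$ satisfies
\begin{equation}\label{strict}
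\Theta>0,\ \ 0<\Phi<1\ \text{ on }[\xi^-,\xi^+],\qquad\Theta(\xi^-)>\theta^*,\qquad\Theta(\xi^+)<\Theta_i .
\end{equation}
\end{enumerate}
\end{proposition}

At $P=0$ all the resonant nonlinear terms up to order $K$ have to vanish, although those of $f_0$ need not be small. The following lemma provides the functions $g$ that cancel them. For $|\alpha|\ge1$ and $|j|\le N$, let $\mathcal I_{j\alpha}(g)$ be the integral over $\eta\in\R$ of the Taylor coefficient of $y^\alpha$ in
\[
e^{(m+\kappa_j)\eta}\,g\Big(e^{m\eta}-\sum_{n\ne0}y_ne^{k_n\eta}\Big).
\]

\begin{lemma}\label{moments}
There are $g_0,g_1,\dots,g_I\in\mathcal G$ such that:
\begin{enumerate}
\item[(i)] $(\tau_1,\dots,\tau_I)\mapsto\big(\mathcal I_{j\alpha}(\sum_{i\ge1}\tau_ig_i)\big)_{\mathcal R_+}$ is a real linear isomorphism from $\R^I$ onto $\C^{\mathcal R_+}$;
\item[(ii)] $g_0'\le0$, and $g_0'<0$ on the supports of $g_1',\dots,g_I'$;
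\item[(iii)] $\mathcal I_{j\alpha}(g_0)=0$ on $\mathcal R$, and $\mathcal I_{0\alpha}(g_0)>0$ when $y^\alpha=|y_n|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\vartheta=(\kappa_j+\sum_n\alpha_nk_n)/m$. We substitute $\zeta=e^{m\eta}$ and integrate by parts $|\alpha|-1$ times to get
\begin{equation}\label{mellin}
\mathcal I_{j\alpha}(g)=\frac{\vartheta(\vartheta-1)\cdots(\vartheta-|\alpha|+2)}{m\,\alpha!}\int_0^\infty(-g'(\zeta))\,\zeta^{z_{j\alpha}}\,d\zeta .
\end{equation}
The product is empty if $|\alpha|=1$, and
\[
z_{j\alpha}=\vartheta-|\alpha|+1=2+\frac1m\Big(1+(k_j-m)+\sum_n\alpha_n(k_n-m)\Big).
\]

Let $(j,\alpha)\in\mathcal R$, and let $\alpha'$ be $\alpha$ with its $j$th entry increased by one. By Proposition \ref{hopf}(b), $z_{j\alpha}$ determines $\alpha'$. Since $\sum\alpha'_n\omega_n=2\omega_j$, it also determines $j$, and hence $\alpha$. So the exponents are distinct. The conjugate of $z_{j\alpha}$ is the exponent of an element of $\mathcal R$ with first index $-j$. Thus no exponent is real, and the factor in front of the integral is nonzero. The real and imaginary parts of the functions $\zeta^{z_{j\alpha}}$, $(j,\alpha)\in\mathcal R_+$, are linearly independent on $(1,2)$. This gives (i), with the $g_i'$ supported in $(1,2)$.

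For nonreal $z$ put $c=e^{\pi/|\Im z|}$. The operation
\[
\phi(\zeta)\mapsto\phi(\zeta)+c^{-1-\Re z}\phi(\zeta/c)
\]
multiplies each moment $\int\phi\,\zeta^{z'}d\zeta$ by $1+c^{z'-\Re z}$, which vanishes for $z'=z$. Start from a nonnegative $\phi\in C_c^\infty(0,\infty)$ which is positive on $[1,2]$, and apply this operation for every exponent in turn. We take the result as $-g_0'$. Then (ii) and the first part of (iii) hold. The last claim follows from \eqref{mellin}, since in that case $\vartheta=(1+2\Re k_n)/m>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{jets}]
We take $g=\sum_{i=0}^I\tau_ig_i$ and write $\tau=(\tau_0,\tau')$. Every function of $y$ is replaced with its Taylor polynomial of degree $K$, and the norm of a polynomial is the sum of the norms of its coefficients. Constants are independent of $L$.

\emph{Step 1: rescaling.} Put $\eta=\xi+L$ and $\|\cdot\|_{n,L}=e^{L/2}\|\cdot\|_{\W^n}$, which is the norm with weight $e^{\eta/2}$. Let $\mathcal Z^n$ be the space of real-valued polynomials $W=\sum_{|\alpha|\le K}W_\alpha y^\alpha$ with coefficients in $Q\W^n$ and $\langle W_\alpha,\psi_j\rangle=0$ on $\mathcal R$. By Proposition \ref{hopf}(a), the operator
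\[
\mathcal TW=DW[\ii\Omega y]-\LL W
\]
is an isomorphism from $\mathcal Z^2$ onto $\mathcal Z^0$. The norm of its inverse does not depend on $L$. We look for
\[
\hat u=v+e^{-mL}W,\qquad v=\sum_{j\ne0}e^{-(m-k_j)L}y_je_j,\qquad W\in\mathcal Z^1,
\]
with $\|W\|_{1,L}\le1$ and $|\tau|\le1$. Then $\mathcal Tv=0$ and $\|\hat u\|_{\W^1}\le Ce^{-(m-\nu+1)L}$. We have
\begin{gather*}
e^{mL}\NN_f(\hat u)=e^{mL}\NN_{f_0}(\hat u)+\sum_i\tau_iG_i(W),\\
G_i(W)=g_i\big(e^{mL}(1-\Theta^0-\chi\hat u_1)\big)\,e^{mL}(\Phi^0+\hat u_2).
\end{gather*}

By \eqref{tail} and $m\ge6\nu$, for $\eta\le R$,
\begin{equation}\label{scaled}
\begin{aligned}
e^{mL}(1-\Theta^0-v_1)&=e^{m\eta}-\sum\nolimits_jy_je^{k_j\eta}+O(e^{-5\nu L}e^{m\eta}),\\
e^{mL}(\Phi^0+v_2)&=C_\Phi e^{m\eta}+O(e^{-5\nu L}e^{m\eta}),\\
e^{\kappa_jL}\,b\cdot\psi_j&=\beta_je^{\kappa_j\eta}+O(e^{-5\nu L}e^{m\eta}).
\end{aligned}
\end{equation}
The constant coefficient of $W$ is bounded by $e^{-\eta/2}$, so $G_i(W)$ vanishes for $\eta>R$. For $\eta<-R$ the factor $g_i$ is constant. On $[-R,R]$ the space $H^1$ embeds in $C^0$. Hence $G_i$ and its first two derivatives in $W$ are bounded, from the norm $\|\cdot\|_{1,L}$ to the norm $\|\cdot\|_{0,L}$.

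Since $f_0$ is constant near $1$ and $|\chi\hat u(0)|\le Ce^{-mL}$, the polynomial $\NN_{f_0}(\hat u)$ is supported in a compact interval independent of $L$. On that interval $\NN_{f_0}$ vanishes to second order at $u=0$. Therefore
\[
\|e^{mL}\NN_{f_0}(\hat u)\|_{0,L}\le Ce^{(m+1/2)L}\|\hat u\|_{\W^1}^2\le Ce^{-4\nu L},
\]
and its derivative in $W$ has norm at most $C\|\hat u\|_{\W^1}$. It follows that $e^{mL}\gamma_f(\hat u)$ and its first derivatives in $(W,\tau)$ are $O(e^{-L/2})$. So $e^{mL}\gamma_f\hat u'$ is $O(\|\hat u\|_{\W^1})$ in the norm $\|\cdot\|_{0,L}$, again with first derivatives. Consequently, for $P=0$, equation \eqref{inv} takes the form
\begin{equation}\label{LS}
\mathcal TW=Q\Big(b\sum_i\tau_iG_i(W)\Big)+\mathcal E(W,\tau),\qquad\|\mathcal E\|_{C^1}\le Ce^{-4\nu L}.
\end{equation}

\emph{Step 2: solution.} Project \eqref{LS} onto $\mathcal Z^0$ along the terms $y^\alpha e_j$, $(j,\alpha)\in\mathcal R$. For small $|\tau|$ and large $L$, the contraction principle gives a smooth solution $W(\tau)\in\mathcal Z^2$ with
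\[
\|W(\tau)\|_{1,L}\le C(|\tau|+e^{-4\nu L}),\qquad\|\partial_\tau W\|_{1,L}\le C .
\]
The remaining equations are obtained by pairing the coefficient of $y^\alpha$ in \eqref{LS} with $e^{\kappa_jL}\psi_j$. By \eqref{scaled} and Lemma \ref{moments}(iii), they read
\begin{equation}\label{bif}
\beta_jC_\Phi\,\mathcal I_{j\alpha}\Big(\sum_{i\ge1}\tau_ig_i\Big)=\mathcal E_{j\alpha}(\tau),\qquad(j,\alpha)\in\mathcal R_+,
\end{equation}
where
\[
|\mathcal E_{j\alpha}|\le Ce^{\nu L}(|\tau|^2+e^{-4\nu L}),\qquad|\partial_\tau\mathcal E_{j\alpha}|\le Ce^{\nu L}(|\tau|+e^{-4\nu L}).
\]

Fix $\tau_0=e^{-2\nu L}$. For $|\tau'|\le\tau_0$, these two bounds are $O(e^{-3\nu L})$ and $O(e^{-\nu L})$. By Lemma \ref{moments}(i), \eqref{bif} has a nondegenerate solution with
\[
|\tau'|\le Ce^{-3\nu L}=o(\tau_0).
\]
By Lemma \ref{moments}(ii), $g'\le0$ for this $\tau'$ and for all nearby ones. We have thus solved \eqref{LS} at a point where its derivative in $(W,\tau')$ is invertible. For fixed $L$, the additional term $e^{mL}D\hat u[P]$ in \eqref{inv} is a smooth perturbation which vanishes at $P=0$. The implicit function theorem gives $f_P$ and $\hat u_P$.

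\emph{Step 3: the remaining properties.} The estimates of Step 1, applied to constant coefficients, show that $u_*$ and $\gamma_{f_*}(u_*)$ tend to zero and that $D\mathcal F_{f_*}(u_*):Q\W^1\to Q\W^0$ has norm $O(\tau_0)$. So, for some fixed $\delta_0>0$ and all large $L$, the spectrum of the linearization in $\Re\lambda\ge-\delta_0$ has total multiplicity $2N$. The linear coefficients of $\hat u_0$ are nonzero, because $W\in\mathcal Z^1$. By \eqref{inv} they are eigenfunctions for the eigenvalues $\ii\omega_j$. This proves (a).

For $y^\alpha=|y_n|^2$, the computation leading to \eqref{bif}, now with $j=0$, shows that the coefficient of $y^\alpha$ in $e^{(m+1)L}\gamma_{f_*}(\hat u_0)$ is
\[
-\beta_0C_\Phi\,\tau_0\,\mathcal I_{0\alpha}(g_0)+O(e^{-3\nu L}).
\]
This proves (b). Finally, $|u_*|\le C\tau_0e^{-mL}$ on $[\xi^-,\xi^+]$, and (c) follows from \eqref{tail} and the monotonicity of $U^0$.
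\end{proof}

\subsection{Reduction to the center manifold}
We use the following facts from \cite[Sections 6.1--6.2]{H81}; see also \cite[Chapter 2]{HI11}. Consider an equilibrium of a smooth semilinear parabolic equation whose spectrum consists of finitely many imaginary eigenvalues of finite multiplicity and a set on which $\Re\lambda$ has a negative upper bound. It has a local center manifold of any prescribed finite smoothness. A nearby solution is approached exponentially fast by a solution on this manifold, for as long as the latter stays near the equilibrium, with a constant proportional to the initial distance from the manifold. Finally, a graph tangent to the center space which is invariant up to an error of order $K+1$ differs from the center manifold by terms of order $K+1$.

We fix $L$ and apply this at $(u_*,0)$ to \eqref{evol}, supplemented with $\dot P=0$. By Proposition \ref{jets}, the image of $(y,P)\mapsto(\hat u_P(y),P)$ is a graph of the above kind. Let $u(y,P)$ be the point of the center manifold with the same center projection. In these coordinates the reduced equation is
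\begin{equation}\label{red}
\dot y=\ii\Omega y+P(y)+\mathsf E(y,P),
\end{equation}
where all derivatives of $\mathsf E$ of order at most $K$ vanish at $(0,0)$. The velocity of the flame is $\dot{\mathsf x}=c(y,P):=1+\gamma_{f_P}(u(y,P))$.

Multiplying the $y_j$ by positive constants preserves $\mathcal P_K$. By Proposition \ref{jets}(b), we may therefore assume that the coefficients of the $|y_j|^2$ in $c(y,0)$ all equal $1$, or all equal $-1$. No other monomial of degree one or two is invariant under $e^{\ii\Omega t}$. So the remaining terms of these degrees can be written as $Dh(y)[\ii\Omega y]$, with $h$ a real quadratic polynomial. The corrected position $s=\mathsf x-h(y)$ then satisfies
\begin{equation}\label{speed}
\dot s=c(0,P)\pm|y|^2+\mathsf E_0(y,P),\qquad\mathsf E_0=O(|y|^3+|P||y|+|P|^3).
\end{equation}

\subsection{Removal of the truncation}\label{remove}
For $u$ near $u_*$ in $\W^1$ and $P$ small, the inequalities \eqref{strict} hold with a uniform margin, and $|\dot{\mathsf x}-1|\le1/10$. The next lemma concerns solutions of \eqref{evol} that stay in such a neighborhood.

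\begin{lemma}\label{untruncate}
{\rm(i)} A solution defined for all $t\in\R$ gives a bounded solution of \eqref{system}, with $\Theta>0$ and $0<\Phi<1$. The limits \eqref{limits} hold as $\xi\to\mp\infty$, uniformly in $t$.

{\rm(ii)} A solution defined for $t\ge0$ gives a solution of \eqref{system}, bounded on finite time intervals, if its initial value is sufficiently close in $L^\infty$ to a value of a solution as in {\rm(i)}.
\end{lemma}

\begin{proof}
Put $\mathcal H_{d'}=\partial_t-d'\partial_\xi^2-\dot{\mathsf x}\,\partial_\xi$, for $d'\in\{1,d\}$, and $A_*=f(1)$. Outside $[\xi^-,\xi^+]$ the truncated system is linear:
\[
\mathcal H_1\Theta=-\mathcal H_d\Phi=A_*\Phi\quad(\xi<\xi^-),\qquad\mathcal H_1\Theta=\mathcal H_d\Phi=0\quad(\xi>\xi^+).
\]
It coincides with \eqref{system} as long as $\Theta\ge\theta^*$ on the left half-line and $\Theta\le\Theta_i$ on the right one.

(i) The functions $e^{-2\xi/3-t/10}$ on the left and $e^{-\xi/3-t/10}$ on the right are supersolutions. They dominate $e^{-\xi/2}$ at spatial infinity and as $t\to-\infty$. Hence, on either half-line, a subsolution defined for all $t$, bounded above by $Ce^{-\xi/2}$ and nonpositive at the endpoint, is nonpositive.

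On the right, this principle gives $0<\Theta<\Theta_i$ and $0<\Phi<1$. On the left, it gives $0<\Phi<1$ and $\Phi\le Ce^{\vartheta\xi}$ for a small $\vartheta>0$, and then $\Theta\ge\inf_t\Theta(t,\xi^-)>\theta^*$. So the truncation is inactive. The limits at $+\infty$ follow from the weight.

For the limit of $\Theta$ at $-\infty$, let $Y=\int_\xi^\infty(\Theta+\Phi-1)$. Then $Y=O(e^{-\xi/2})$ and $\mathcal H_1Y=(1-d)\Phi'$, which is $O(e^{\vartheta\xi})$ for $\xi\le\xi^--1$ by interior estimates. Comparison with $\pm C(2-e^{\vartheta(\xi-\xi^-)})$ shows that $Y$ is bounded there. In the original variable $x$, translates of $Y$ along any sequence with $\xi\to-\infty$ converge in $C^1_{\rm loc}$, along a subsequence, to a bounded entire solution of the heat equation. Such a solution is constant. Thus $\Theta+\Phi-1=-Y'\to0$ uniformly in $t$.

(ii) Let $\delta_1$ be the initial distance in $L^\infty$. On the left half-line the maximum principle gives $\Phi\ge-\delta_1e^{-A_*t}$, so $\Theta-\delta_1e^{-A_*t}$ is a supersolution for $\mathcal H_1$. Hence $\Theta>\theta^*$ there if $\delta_1$ is small. In the same way $\Theta<\Theta_i$ on the right. Boundedness on finite time intervals follows from the same principle.
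\end{proof}

\section{Universality and chaos}\label{s5}

\subsection{The universality theorem}
Let $\T=\R/2\pi\mathbb Z$. The profiles below belong to the affine space $(0,1)+\W^1$, which contains $U^0$.

\begin{theorem}\label{main}
Let $\Le>1$. Let $X$ be a smooth vector field and $V$ a smooth real function on a closed manifold $M$, and let $l\ge1$ be an integer and $\delta>0$. Then there exist
\begin{itemize}
\item an admissible rate $f$;
\item constants $c_0,\omega,\varepsilon>0$ and $c_1\ne0$, with $\omega/\varepsilon\in2\pi\N$;
\item a $C^l$ embedding $z\mapsto\mathbf U_z$ of $M\times\T$ into $(0,1)+\W^1$, no two values of which are translates of each other;
\item a $C^l$ function $h$ on $M\times\T$, and a vector field $(E_1,E_2)$ and a function $E_3$ on $M\times\T$ with $C^l$ norms less than $\delta$,
\end{itemize}
such that the following hold.

{\rm(i)} Let $z(t)=(p(t),\varphi(t))$ and $s(t)$ solve
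\begin{equation}\label{model}
\dot p=\varepsilon\big(X(p)+E_1(z)\big),\qquad\dot\varphi=\omega+\varepsilon E_2(z),\qquad\dot s=c_0+c_1\big(V(p)+E_3(z)\big),
\end{equation}
and put $\mathsf x(t)=s(t)+h(z(t))$. Then $\mathbf U_{z(t)}(x-\mathsf x(t))$ is a bounded solution of \eqref{system} for all $t\in\R$. It satisfies $\Theta>0$ and $0<\Phi<1$, and the limits \eqref{limits} hold as $x-\mathsf x(t)\to\mp\infty$, uniformly in $t$.

{\rm(ii)} If $U(0,\cdot)-\mathbf U_{z_0}$ is small enough in $\W^1\cap L^\infty$ for some $z_0$, then the solution $U$ of \eqref{system} converges to one of the flames in {\rm(i)}: the quantity
\[
\sup_{\xi\in\R}e^{\xi/2}\big|U(t,\mathsf x(t)+\xi)-\mathbf U_{z(t)}(\xi)\big|
\]
decays exponentially as $t\to\infty$. The point $z(0)$ tends to $z_0$ as the initial distance tends to zero.
\end{theorem}

We use the persistence theorem for normally hyperbolic manifolds \cite[Theorem 4.1]{HPS77}, in the following form. A compact $l$-normally attracting invariant manifold of a diffeomorphism persists under $C^l$-small perturbations as a $C^l$-close invariant manifold. The new manifold is the maximal invariant set in a fixed neighborhood, and it attracts nearby orbits exponentially, with asymptotic phase.

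\begin{proof}
\emph{Step 1: a polynomial model.} Take $N=2\dim M+2$, and let $\omega$ and $q_j$ be given by Proposition \ref{hopf}. Choose an embedding $(\iota_2,\dots,\iota_N)$ of $M$ into $(0,\infty)^{N-1}$. For a large constant $C_V$, define $\iota_1>0$ by $\sum_j\iota_j^2=C_V+V$. Since the $q_j$ have greatest common divisor $1$, the map
\[
\mathcal J(p,\varphi)=\big(e^{\ii q_j\varphi}\iota_j(p)\big)_{1\le j\le N}
\]
embeds $M\times\T$ into $\C^N$. Its image $\mathcal M_0$ is invariant under $e^{\ii\Omega t}$, which acts on it by $\varphi\mapsto\varphi+\omega t$.

Let $\varpi$ be the nearest point projection from a tubular neighborhood of $\mathcal M_0$ to $M\times\T$. It commutes with the rotations, and so does the vector field
\[
Y_0(w)=D\mathcal J(\varpi(w))\,[(X,0)]-C\big(w-\mathcal J(\varpi(w))\big).
\]
For $C$ large, $\mathcal M_0$ is $l$-normally attracting for the time-one map of $Y_0$. We approximate $Y_0$ near $\mathcal M_0$, in the $C^{l+1}$ norm, by a polynomial vector field, and average it over the rotations. We obtain $Y\in\mathcal P_{K-2}$, for some $K\ge3$, as close to $Y_0$ as we wish.

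\emph{Step 2: scaling.} Apply Section \ref{s4} with this $K$, and with a center manifold of class $C^{K+l+2}$. For small $\rho>0$ such that $\varepsilon=\rho^{K-1}$ satisfies $\omega/\varepsilon\in2\pi\N$, set
\[
P(y)=\varepsilon\rho\,Y(y/\rho),\qquad f=f_P,\qquad y=\rho w .
\]
Then $|P|=O(\rho^2)$, so $f_P$ is defined. Equations \eqref{red} and \eqref{speed} become
\begin{equation}\label{w}
\dot w=\ii\Omega w+\varepsilon\big(Y(w)+O(\rho)\big),\qquad\dot s=c(0,P)\pm\rho^2\big(|w|^2+O(\rho)\big),
\end{equation}
with errors measured in $C^{l+1}$ on bounded sets.

In the variable $e^{-\ii\Omega t}w$ and the slow time $\varepsilon t$, the first equation is a small nonautonomous perturbation of $Y_0$. Since $e^{\ii\Omega/\varepsilon}=I$, the time-$1/\varepsilon$ map of \eqref{w} is $C^l$-close to the time-one map of $Y_0$. It therefore has an attracting invariant manifold $\mathcal M$, $C^l$-close to $\mathcal M_0$. The image of $\mathcal M$ under the flow at any time in $[0,1/\varepsilon]$ is invariant under the same map and lies near $\mathcal M_0$. By maximality, $\mathcal M$ is invariant under the flow.

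We use $z=\varpi(w)$ as a coordinate on $\mathcal M$. The differential of $\varpi$ maps $\ii\Omega w$ exactly to $\omega\,\partial_\varphi$. On $\mathcal M_0$ it maps $Y_0$ to $(X,0)$, and there $|w|^2=C_V+V$. So \eqref{w} takes the form \eqref{model}, with $c_1=\pm\rho^2$ and $c_0=c(0,P)+c_1C_V$. The errors are less than $\delta$ if $Y$ is close enough to $Y_0$ and $\rho$ is then small enough. We put $\mathbf U_z=U^0+u(\rho w,P)$, and regard $h$ as a function of $z$.

\emph{Step 3: conclusion.} Property (i) follows from Lemma \ref{untruncate}(i).

If $U$ is close to $U^0$ in $\W^1$, then $x_0\mapsto\langle U(\cdot+x_0)-U^0,\psi_0\rangle$ has derivative close to $1$ near $0$. So $U$ has exactly one small translate in $U^0+Q\W^1$. Since $\Theta^0$ decreases strictly to zero, two profiles close to $U^0$ can only differ by a small translation. Thus no two $\mathbf U_z$ are translates of each other.

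The same observation allows us to assume in (ii) that $U(0,\cdot)-U^0\in Q\W^1$. The translation preserves smallness in $L^\infty$, because the $\mathbf U_z$ are uniformly Lipschitz by (i) and parabolic regularity. The solution of \eqref{evol} stays close to, and is approached exponentially fast by, a solution on the center manifold. In turn, that solution stays close to and converges exponentially to a solution on $\mathcal M$. The difference of the velocities decays exponentially, so the same is true of the difference of the positions, for a suitable $s(0)$. This gives exponential convergence in $\W^0$. Together with the bound in $\W^1$, it gives convergence in the weighted supremum norm. By Lemma \ref{untruncate}(ii), the solution of the truncated problem is the solution of \eqref{system}.
\end{proof}

\begin{remark}\label{close}
The only property of $m_1$ that we used is the conclusion of Lemma \ref{steps}(i). It expresses the spectral stability of the wave of \cite{BLZ} with $\Theta_i=m_1/(1+m_1)$. As $\ell\to\infty$ in Proposition \ref{hopf}, the levels stay bounded, $\Theta^0(\xi_1)\to\Theta_i$ and $\Theta^0(\xi_2)\to1$. The later modifications of the rate are arbitrarily small in $L^1(0,1)$. Hence, for each such $m_1$, the rate in Theorem \ref{main} can be taken arbitrarily close in $L^1(0,1)$ to $A(m_1)\mathbf 1_{[\Theta_i,\infty)}$.
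\end{remark}

\subsection{Chaotic propagation}
Let $\mathcal A=\{\mathbf U_z\}$ be the attractor in Theorem \ref{main}, with the flow induced by \eqref{system} modulo translations. For a flame in $\mathcal A$, the points where $\Theta=\Theta_i$ stay within a bounded distance of $s(t)$. Its \emph{mean speed} is $\lim_{t\to\infty}s(t)/t$, if this limit exists.

\begin{theorem}\label{chaos}
For every $\Le>1$ there is an admissible rate with an attractor $\mathcal A$ as in Theorem \ref{main}, such that:
\begin{enumerate}
\item[(i)] the flow on $\mathcal A$ has positive topological entropy, and along every orbit some tangent vector grows exponentially;
\item[(ii)] the mean speeds of the flames in $\mathcal A$ cover a nondegenerate interval;
\item[(iii)] the flames in a residual subset of $\mathcal A$ have no mean speed.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X^T$ be the geodesic flow on the unit tangent bundle $M$ of a closed hyperbolic surface. Choose two disjoint closed orbits $\mathcal O_\pm$ and a function $V$ equal to $\pm2$ on $\mathcal O_\pm$. For an integer $n$, let $\mathcal S$ be the time-$n/\varepsilon$ map of \eqref{model} on $M\times\T$. Let $\mathsf v(z)$ be the average of $V+E_3$ along the orbit of $z$ over this time. As $\delta\to0$, $\mathcal S$ tends to $X^n\times\mathrm{id}$ in $C^1$, and $\mathsf v$ tends uniformly to $n^{-1}\int_0^nV\circ X^T\,dT$.

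Fix a field of narrow cones on $M\times\T$ around the strong unstable direction of $X$. By an \emph{unstable arc} we mean a $C^1$ arc of length one tangent to these cones. We claim that, for $n$ large and then $\delta$ small, $\mathcal S$ preserves the cones and expands their vectors by a factor of at least two, and
\begin{equation}\label{arcs}
\begin{gathered}
\text{every unstable arc contains subarcs }J_\pm\text{ such that}\\
\mathcal S(J_\pm)\text{ are unstable arcs and }\pm\mathsf v>1\text{ on }J_\pm .
\end{gathered}
\end{equation}

Indeed, the weak stable manifold of $\mathcal O_\pm$ is dense in $M$. By the local product structure, a compact piece of it, multiplied by $\T$, meets the middle third of every unstable arc. Take the subarc around an intersection point whose image under $X^n\times\mathrm{id}$ has length two. At time $T\le n$, its image has length at most $Ce^{-(n-T)}$ and contains a point within $Ce^{-T}$ of $\mathcal O_\pm\times\T$. So the average of $V$ over $[0,n]$ is $\pm2+O(1/n)$ on this subarc. The claim follows by $C^1$ approximation, after shortening the subarc.

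(i) The expansion of the cones gives the exponential growth. By \eqref{arcs} and nested arcs, for every sequence of signs $\varsigma_i$, each unstable arc contains a point $z$ with $\varsigma_i\mathsf v(\mathcal S^iz)>1$ for all $i\ge0$. As $\mathsf v$ is uniformly continuous, the entropy of $\mathcal S$ is at least $\log2$.

(ii) Put $\Sigma_i=\mathsf v+\mathsf v\circ\mathcal S+\dots+\mathsf v\circ\mathcal S^{i-1}$, so that
\[
s(in/\varepsilon)-s(0)=\frac n\varepsilon\big(c_0i+c_1\Sigma_i(z)\big).
\]
Fix $\vartheta\in[-1,1]$. We construct nested arcs $I_i$ such that $\mathcal S^i(I_i)$ is an unstable arc. In \eqref{arcs} we choose the sign $+$ if $\Sigma_i-i\vartheta$ is negative somewhere on $I_i$, and the sign $-$ otherwise. Since $\mathsf v$ is Lipschitz and the arcs are expanded, the oscillation of $\Sigma_i$ on $I_i$ is at most a constant $C$. At the common point of the arcs, $\Sigma_i-i\vartheta$ therefore increases when it is negative and decreases when it exceeds $C$. So it is bounded, and the mean speed is $c_0+c_1\vartheta$.

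(iii) Every nonempty open set contains an arc which is mapped to an unstable arc by some iterate of $\mathcal S$. From then on we may choose a constant sign in \eqref{arcs}. Hence, for each $i_0$, the two open sets
\[
\{z:\ \pm\Sigma_i(z)>i/2\text{ for some }i\ge i_0\}
\]
are dense. On their intersection over all $i_0$, the sequence $\Sigma_i/i$ does not converge.
\end{proof}

Theorem \ref{main} also shows that there is no bound on the number of stable periodic regimes.

\begin{corollary}
For every $\Le>1$ and $n\ge1$ there is an admissible rate with $n$ pulsating flames, periodic in time modulo translation, which are orbitally asymptotically stable in the sense of Theorem \ref{main}{\rm(ii)} and have distinct mean speeds.
\end{corollary}

\begin{proof}
Take $M=\T$ and $X(p)=-\sin np$, and let $V$ have distinct values at the $n$ sinks. By \eqref{model}, $dp/d\varphi$ equals $\varepsilon/\omega$ times a $C^1$-small periodic perturbation of $X$. For small $\delta$, the return map is a contraction of a short interval around each sink. The resulting periodic orbits are exponentially stable, and the averages of $V+E_3$ along them are distinct.
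\end{proof}

\appendix

\section{On the zeros of the limit dispersion relation}

\begin{lemma}\label{count}
For $0<d<1$ and $B>1$, the function $F(\cdot;B)$ in \eqref{F} has at most two zeros in $\Re z>0$, counted with multiplicity.
\end{lemma}

\begin{proof}
The function $F$ extends continuously to $\Re z\ge0$. It satisfies $F(\overline z)=\overline{F(z)}$, $F(0)>0$, and $F(z)\sim2z/(S\sqrt d)$ at infinity. We follow it along $z=\ii\sqrt{dx}$, $x>0$.

For $x\le1$, both $R_B$ and $R_1$ are real, and $\Im F<0$. For $x\ge B^2$, both lie in $\ii[0,\infty)$, and $\Im F>0$. For $1<x<B^2$,
\[
\Im F=\frac{\sqrt{x-1}}S-\frac{1-d}{2d}\,\frac{\sqrt{dx}\,\sqrt{B^2-x}}{B^2-(1-d)x}.
\]
This has the sign of $\mathsf q(x)-(1-d)^2S^2/(4d)$, where
\[
\mathsf q(x)=\frac{(x-1)\big(B^2-(1-d)x\big)^2}{x(B^2-x)} .
\]
In particular, $\Im F$ has finitely many zeros.

We claim that $\mathsf q'(x)\le0$ implies $\Re F<0$. The assumption reads
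\[
\frac1{x(x-1)}+\frac1{B^2-x}\le\frac{2(1-d)}{B^2-(1-d)x}.
\]
The right-hand side is less than $2/(B^2-x)$, whence $x>B$. Dropping the first term gives $(1-2d)B^2>(1-d)x$. Combining the two inequalities, we obtain
\[
R_B^2<B^2-B,\qquad d<\frac{B-1}{2B-1}.
\]
Also, $\Re(z/(R_B+z))>0$ and $z/(R_1+z)>\sqrt d/(1+\sqrt d)$. Therefore
\[
\Re F<\frac{R_B}S-\frac{1+\sqrt d}{2\sqrt d}.
\]
If $B\ge2$, then $R_B^2<B^2-2<S^2$, and the claim follows. If $B<2$, then $B+1\ge2\sqrt B$ and $B\le\sqrt{B-1}+\sqrt{2B-1}$ give
\[
\frac{R_B}S<\frac{B^{3/2}}{(B+1)\sqrt{B-1}}\le\frac B{2\sqrt{B-1}}\le\frac12+\frac12\sqrt{\frac{2B-1}{B-1}}<\frac{1+\sqrt d}{2\sqrt d}.
\]
The claim is proved.

For small $\epsilon>0$, the curve $x\mapsto F(\ii\sqrt{dx})-\epsilon$ avoids the origin. It starts on the positive real axis and enters the lower half-plane. By the claim, it can meet the positive real axis again only by crossing it upwards. Its direction tends to that of $\ii$. So the total change $\mathsf a$ of its argument is at least $-3\pi/2$. By the argument principle, $F-\epsilon$ has $(\pi-2\mathsf a)/(2\pi)\le2$ zeros in $\Re z>0$. We let $\epsilon\to0$ and apply Hurwitz's theorem.
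\end{proof}

\end{document}
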